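\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title{Rank two relations in the minimal model program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{pairs}{Pairs and classes}
\newtheorem*{fano}{Contractions of Fano type}
\newtheorem{step}{Step}
\newtheorem{step2}{Step}

\begin{document}

\begin{abstract}
We compare arbitrary minimal model programs with programs with scaling. For projective klt pairs of any dimension, an additive invariant of the steps has the same value on all terminating programs of a pair, provided that it satisfies the relations given by contractions of relative Picard number two. This yields a criterion for termination with a uniform bound. We also construct a smooth fourfold of general type with a minimal model that is the outcome of a minimal model program, but of no program with ample scaling. The termination conjecture itself is not proved.
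\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties in this paper are defined over $\mathbb{C}$.

In \cite{has-trivial}, Hashizume reduced the existence of good minimal models for relatively trivial log canonical pairs to the same problem for klt pairs of dimension at most that of the base. The existence of minimal models and the abundance theorem are now the subject of the preprints \cite{oai-mm} and \cite{oai-ab}. These results concern suitably chosen minimal model programs (MMPs). For arbitrary choices, the following problem remains.

\begin{conj}\label{conj}
Every MMP of a projective $\mathbb{Q}$-factorial klt pair terminates.
\end{conj}

We do not prove Conjecture \ref{conj}, nor a new unconditional case of it. Our results are more modest. They describe how an arbitrary MMP is related to the programs with scaling, which are known to terminate.

Suppose that $Y\to Z$ has relative Picard number two and that $-(K_Y+\Gamma)$ is nef, big and not numerically trivial over $Z$. The two extremal rays start two MMPs over $Z$, which we call the {\it sides} of $Y\to Z$. A {\it weight} assigns an element of a fixed abelian group to each step of an MMP, Mori fibrations included. It is {\it balanced} if the two sides always have the same total weight. An MMP is {\it complete} if it ends with a minimal model or a Mori fibration. Precise definitions are in Sections \ref{secpre} and \ref{sectwo}. Our main result is as follows.

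\begin{theo}\label{thmmain}
Let $\mathcal{S}$ be a class of projective $\mathbb{Q}$-factorial klt pairs with rational boundaries, closed under birational MMP steps and crepant links. For a weight $w$ on $\mathcal{S}$, the following are equivalent.
\begin{enumerate}
\item[(i)] The weight $w$ is balanced.
\item[(ii)] There is a function $\ell$ on $\mathcal{S}$, invariant under crepant links, such that every complete MMP of $(X,\Delta)\in\mathcal{S}$ has total weight $\ell(X,\Delta)$.
\end{enumerate}
\end{theo}

The proof does not assume Conjecture \ref{conj}. We therefore get a sufficient condition for it.

\begin{coro}\label{cor}
Suppose that $\mathcal{S}$ has a balanced real weight which is at least $1$ on birational steps and nonnegative on Mori fibrations. Then every MMP of $(X,\Delta)\in\mathcal{S}$ has at most $\ell(X,\Delta)$ birational steps. This remains true if crepant links are inserted between the steps.
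\end{coro}

We do not know whether such weights exist in general. Our second result shows that programs with ample scaling can miss outcomes of the MMP, even if all the varieties involved are smooth.

\begin{theo}\label{thmexample}
There are a smooth projective fourfold $X$ of general type and a $K_X$-MMP $\phi\colon X\dashrightarrow Y$ ending with a smooth minimal model, such that no $K_X$-MMP with scaling of an ample $\mathbb{R}$-divisor has $\phi$ as its outcome.
\end{theo}

Let us place these statements among earlier work. Conjecture \ref{conj} is proved in \cite{has-full} when the boundary or the log canonical divisor is big, and in \cite{oai-four} for fourfolds with rational boundary. For termination with ample scaling, see \cite{birkar}, \cite{oai-mm} and \cite{huhuang}. By \cite{shokurov} and \cite{land}, Conjecture \ref{conj} would follow from the ACC for minimal log discrepancies.

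Moving a polarization in a general two-dimensional family is the method of Hacon and M\textsuperscript{c}Kernan \cite{hm}; see also Shokurov and Choi \cite{sc}. Kaloghiros \cite{kal} used the same geometry to find the relations among Sarkisov links. Theorem \ref{thmmain} is a counterpart for the steps of the MMP. For toric varieties, compare the theorem of Jordan--H\"older type of Kite and Segal \cite{ks}. The deduction of termination from one terminating sequence and local relations of equal length is an idea from rewriting theory \cite{newman}, \cite{vo}. Theorem \ref{thmexample} is analogous to the existence of non-coherent monotone paths on polytopes \cite{bks}.

Here is the idea of the proof of Theorem \ref{thmmain}. A general ample class determines a complete MMP. When the class moves along a general segment, this MMP changes by passing from one side of a rank two contraction to the other. So its total weight does not change. Any given step is the first step for some ample class, and the remaining steps again come from an ample class. The theorem follows by induction on the length.

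Section \ref{secpre} fixes the terminology. Section \ref{sectwo} treats relative Picard number two. Theorem \ref{thmmain} is proved in Section \ref{secmain}, and Corollary \ref{cor} and Theorem \ref{thmexample} in Section \ref{secother}.

\section{Preliminaries}\label{secpre}

Our general references are \cite{km} and \cite{bchm}.

\begin{pairs}
A {\it pair} is a projective $\mathbb{Q}$-factorial klt pair $(Y,\Gamma)$ with $\Gamma$ rational. We usually denote it by $Y$ and write $D$ for $K_Y+\Gamma$. A {\it class} is an element of $N^1(Y)_{\mathbb{R}}$. A class and its pushforward by a birational contraction $X\dashrightarrow Y$ are denoted by the same letter. The dual of the pushforward identifies $N_1(Y)_{\mathbb{Q}}$ with a subspace of $N_1(X)_{\mathbb{Q}}$.
\end{pairs}

\begin{fano}
If $-D$ is nef and big over $Z$ for a contraction $Y\to Z$, then $Y$ is of Fano type over $Z$. So are its $\mathbb{Q}$-factorial birational contractions over $Z$. For such morphisms we use the following facts (\cite[Chapter 3]{km}, \cite[Corollary 1.3.2]{bchm}). The relative cone of curves is rational polyhedral. Relatively nef classes are relatively semi-ample. Relatively trivial classes are pulled back from $Z$. Every divisor has a terminating MMP over $Z$.
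\end{fano}

\begin{defi}
A {\it step} from a pair $Y$ is a $D$-negative extremal contraction $Y\to V$. It leads to $V$ if it is divisorial and to the flip if it is small. Otherwise it is a Mori fibration, and it ends the MMP. A {\it weight} is a function on isomorphism classes of steps.

A {\it crepant link} is a diagram $Y_1\to W\leftarrow Y_2$ of birational morphisms such that the log canonical divisors of the pairs $Y_1$ and $Y_2$ are pullbacks of the same divisor, and one of the following holds.
\begin{itemize}
\item Both morphisms are isomorphisms.
\item One is an isomorphism and the other is an extremal divisorial contraction.
\item Both are small extremal contractions, and $Y_1\dashrightarrow Y_2$ is a flop.
\end{itemize}
\end{defi}

In an MMP {\it with scaling of} $H$, each step comes with a number $t>0$ such that $H+tD$ is nef and vanishes on the contracted ray. The reciprocal $1/t$ is the usual scaling number.

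\begin{theo}[{\cite{bchm}, \cite{birkar}, \cite{oai-mm}}]\label{thmscaling}
Let $X$ be a pair and let $H$ be a big semi-ample class such that $D+cH$ is nef for some $c>0$. Then every MMP with scaling of $H$ terminates.
\end{theo}

\begin{proof}
Represent $cH$ by a general effective divisor $C$ such that $(X,\Delta+C)$ is klt. Suppose that the MMP is infinite. If the scaling numbers have a positive limit, it is an MMP with scaling for a klt pair with big boundary, contrary to \cite[Corollary 1.4.2]{bchm}.

Otherwise $D$ is pseudo-effective, so $(X,\Delta)$ has a minimal model by \cite[Theorem 1.1]{oai-mm}. By \cite[Theorem 4.1 (iii)]{birkar}, a pair with a minimal model has no infinite MMP whose scaling numbers tend to zero.
\end{proof}

\begin{lemm}\label{lemsmall}
Let $f\colon Y\to Z$ be of Fano type and let $A$ be an ample class on $Z$. If a class $M$ is nef over $Z$ and sufficiently close to zero, then $f^*A+M$ is the pullback of an ample class by the contraction of the face $M^{\perp}\cap\overline{NE}(Y/Z)$.
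\end{lemm}

\begin{proof}
Choose finitely many generators $M_k$ of the relative nef cone. After adding pullbacks of ample classes, we may assume that they are semi-ample. We can write $M=\sum a_kM_k+f^*B$ with $a_k\geq0$, where the $a_k$ and $B$ tend to zero with $M$. Then $A+B$ is ample. So $f^*(A+B)+\sum a_kM_k$ is semi-ample, and it vanishes exactly on the $M$-trivial curves in the fibers of $f$.
\end{proof}

\begin{defi}\label{defregular}
An ample class $H$ on $X=X_0$ {\it guides} a sequence of steps $f_j\colon X_j\to V_j$ if there are numbers $0=t_0<t_1<\cdots$ such that
\begin{itemize}
\item $H+tD$ is ample on $X_j$ for $t_j<t<t_{j+1}$, and
\item $H+t_{j+1}D$ is the pullback of an ample class by $f_j$.
\end{itemize}
We call $H$ {\it regular} if it guides a complete MMP. This MMP is unique, and $w(X,H)$ denotes its total weight.
\end{defi}

\begin{rema}\label{remopen}
Guiding a given finite sequence is an open condition. Indeed, for $H'$ close to $H$, define $t'_{j+1}$ by requiring that $H'+t'_{j+1}D$ vanish on the ray of $f_j$. This class comes from an ample class on $V_j$. So it is nef on $X_j$, and on $X_{j+1}$ if the step is birational. Thus $H'+tD$ is nef on $X_j$ at both ends of $[t'_j,t'_{j+1}]$. It is ample at an interior point by continuity, and hence at all interior points.
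\end{rema}

\section{Contractions of relative Picard number two}\label{sectwo}

\begin{defi}\label{defsides}
A {\it rank two contraction} is a contraction $Y\to Z$ from a pair such that $\rho(Y/Z)=2$, and $-D$ is nef, big and not numerically trivial over $Z$.

Let $R$ be one of the two extremal rays over $Z$. If $D\cdot R<0$, we take the step defined by $R$. If $D\cdot R=0$, the contraction of $R$ is birational because $-D$ is big over $Z$, and we pass to the flop or to the image of the divisorial contraction. Unless we have already reached a Mori fibration, we continue with the MMP over $Z$. The resulting sequence of steps is the {\it side} given by $R$. An initial crepant link is not counted as a step.
\end{defi}

After the first move, every model has at most one $D$-negative ray over $Z$. Indeed, if its relative Picard number is still two, one ray is spanned by flipped or flopped curves. So the side is uniquely determined. It is finite, because some MMP over $Z$ terminates.

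\begin{lemm}\label{lemsides}
Let $Y\to Z$ be a rank two contraction, and let $G$ be a class which is not proportional to $D$ over $Z$. The sides can be labelled by $+$ and $-$ so that the following hold.
\begin{enumerate}
\item[(i)] As $t$ increases from $-\infty$, the class $tD\pm G$ is ample over $Z$ on the successive models of the side $\pm$. Each step occurs at a separate value of $t$, at which the class vanishes only on the ray of that step.
\item[(ii)] If $\dim Z<\dim Y$, both sides end with Mori fibrations.
\item[(iii)] If $Y\to Z$ is birational, the last models $Y'^{\pm}$ form a crepant link over the ample model $W'$ of $D$ over $Z$. Moreover $\pm G$ is ample on $Y'^{\pm}$ over $W'$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $R_1$ and $R_2$ be generators of the two rays. Suppose first that both are $D$-negative. Then $tD\pm G$ is ample over $Z$ for $t\ll0$, and it vanishes on $R_i$ at
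$$t=\mp\frac{G\cdot R_i}{D\cdot R_i}.$$
These two numbers are distinct, and their order is reversed when the sign changes. So the two signs select different first rays.

Suppose next that $D\cdot R_2=0$. Then $G\cdot R_2\neq0$, and by symmetry we may assume $G\cdot R_2>0$. For $t\ll0$, the class $tD+G$ is relatively ample on $Y$, and $tD-G$ is relatively ample on the flop or divisorial contraction of $R_2$. Each of these models has exactly one $D$-negative ray.

In both cases, a relatively ample class $tD\pm G$ can cease to be so only on a $D$-negative ray as $t$ increases. After a birational step, $D$ is ample over the base of that step, so the class is again ample over $Z$ for slightly larger $t$. All later models have at most one negative ray. This proves (i).

If $\dim Z<\dim Y$, then $D$ is not pseudo-effective over $Z$, because $-D$ is big on a general fiber. This proves (ii).

We prove (iii). Both $Y'^{+}$ and $Y'^{-}$ map crepantly to $W'$. By (i), $tD\pm G$ is ample over $Z$ for $t\gg0$, so $\pm G$ is ample over $W'$. Moreover $\rho(Y'^{\pm}/W')\leq1$. Indeed, if $\rho(Y'^{\pm}/Z)=2$, then $Y\dashrightarrow Y'^{\pm}$ is small, so $D$ is not trivial over $Z$ and $W'\neq Z$.

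Each side contracts exactly those prime divisors of $Y$ whose discrepancy on $W'$ is larger than on $Y$, together with the divisor of its initial crepant contraction, if there is one. Hence there are two cases.

In the first case, one of the last models has exactly one more divisor than the other. Their relative Picard numbers over $W'$ are then $1$ and $0$, and we have a divisorial crepant link.

In the second case, the last models are isomorphic in codimension one. If they are both $W'$, we are done. Otherwise both have relative Picard number one over $W'$. They are not isomorphic over $W'$, because $G$ is relatively ample on one and anti-ample on the other. If they contracted a divisor $F$, both would be the ample model of $-F$ over $W'$, which is impossible. So they form a flop.
\end{proof}

\section{Proof of the main result}\label{secmain}

For a class $H$ on a pair $X$, we put
$$\Lambda(H)=\{\gamma\in N_1(X)_{\mathbb{Q}}\mid D\cdot\gamma=H\cdot\gamma=0\}.$$

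\begin{prop}\label{propcross}
Let $w$ be a balanced weight on $\mathcal{S}$. Let $X^+\to W_0\leftarrow X^-$ be a crepant link in $\mathcal{S}$, and let $X$ be one of $X^{\pm}$ with maximal Picard number. Let $H$ and $G$ be classes on $X$ such that
\begin{enumerate}
\item[(i)] $H$ is the pullback of an ample class on $W_0$,
\item[(ii)] $\pm G$ is ample on $X^{\pm}$ over $W_0$, and
\item[(iii)] $\dim\Lambda(H)\leq1$, and $G\cdot\gamma\neq0$ for all nonzero $\gamma\in\Lambda(H)$.
\end{enumerate}
Then, for all sufficiently small $\epsilon>0$, the class $H\pm\epsilon G$ is regular on $X^{\pm}$ and guides an MMP which does not depend on $\epsilon$. Moreover
$$w(X^+,H+\epsilon G)=w(X^-,H-\epsilon G).$$
\end{prop}

\begin{proof}
Put $L_t=H+tD$. We construct the two MMPs simultaneously.

\begin{step}
At each stage we have a number $\sigma\geq0$ and MMPs $\mu^{\pm}\colon X^{\pm}\dashrightarrow Y^{\pm}$ with the following properties.
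\begin{enumerate}
\item[(a)] They are MMPs with scaling of $H$, with all parameters $t$ at most $\sigma$, and they have the same total weight.
\item[(b)] There is a crepant link $Y^+\to W\leftarrow Y^-$ such that $\pm G$ is ample on $Y^{\pm}$ over $W$. For $t$ slightly larger than $\sigma$, the class $L_t$ on both models is the pullback of the same ample class on $W$.
\item[(c)] For each such $t$ and all sufficiently small $\epsilon>0$, the class $H\pm\epsilon G$ guides $\mu^{\pm}$, and $L_t\pm\epsilon G$ is ample on $Y^{\pm}$.
\end{enumerate}
We start with $\sigma=0$ and the empty MMPs.

Let $\tau>\sigma$ be the supremum of the $t$ for which $L_t$ is ample on $W$. If $\tau=\infty$, then $D$ is nef on $Y^{\pm}$. In this case both MMPs are complete and we are done. From now on we assume $\tau<\infty$.
\end{step}

\begin{step}
Let $Y$ be one of $Y^{\pm}$ with maximal Picard number. We study the contraction defined by $L_\tau$.

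On the source of the MMP leading to $Y$, represent $H/\tau$ by a general effective divisor whose addition keeps the pair klt. All steps so far are negative for $D+H/\tau$, because $\sigma<\tau$. Hence $L_\tau/\tau$ is the log canonical class of a klt pair on $Y$ with big boundary. It is nef, so it is semi-ample by the base point free theorem. Write $L_\tau=f^*A$, where $f\colon Y\to Z$ is a contraction and $A$ is ample.

The morphism $f$ factors through $W$, and $W\to Z$ is not an isomorphism. For $\sigma<t<\tau$ we have $L_t\equiv_Z-(\tau-t)D$. So $-D$ is nef, big and not trivial over $Z$. The $D$-trivial curves over $Z$ are exactly those contracted to $W$. Furthermore
$$N_1(Y/Z)_{\mathbb{Q}}\cap D^{\perp}\subset\Lambda(H).$$
By (iii), $\rho(Y/Z)\leq2$, and if equality holds then $G$ is not proportional to $D$ over $Z$.
\end{step}

\begin{step}
We extend $\mu^{\pm}$ over $Z$. If $\rho(Y/Z)=1$, then $Y^+=Y^-=W$, and we append the step $f$ to both MMPs. If $\rho(Y/Z)=2$, then $f$ is a rank two contraction. By (b), $Y^{\pm}$ is the first model of the side $\pm$ in Lemma \ref{lemsides}, and we append that side to $\mu^{\pm}$.

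In both cases the total weights remain equal, because $w$ is balanced. The new steps are steps with scaling of $H$ with parameter $\tau$.

On each of the finitely many new models,
$$L_t\pm\epsilon G=L_\tau+(t-\tau)D\pm\epsilon G,$$
and $L_\tau$ is the pullback of $A$. Fix a small $\delta>0$, and then let $\epsilon$ be much smaller. By (b), (c) and convexity, the class $L_t\pm\epsilon G$ remains ample on $Y^{\pm}$ up to $t=\tau-\delta$.

Over $Z$, the new steps occur at distinct values of $t$ which differ from $\tau$ by fixed multiples of $\epsilon$. This is clear when $\rho(Y/Z)=1$, and it is Lemma \ref{lemsides} (i) otherwise. By Lemma \ref{lemsmall}, relative ampleness and the relative contractions agree with the absolute ones for $|t-\tau|\leq\delta$. Hence $H\pm\epsilon G$ guides the extended MMP.

If $\dim Z<\dim Y$, both MMPs now end with Mori fibrations, and we are done. Otherwise, let $W'$ be the ample model of $D$ over $Z$. The class $L_t$ is ample on $W'$ for $t$ slightly larger than $\tau$. The last models both equal $W'$ if $\rho(Y/Z)=1$, and they form a crepant link over $W'$ by Lemma \ref{lemsides} (iii) if $\rho(Y/Z)=2$. So (a), (b) and (c) hold with $\tau$ and $W'$ in place of $\sigma$ and $W$.

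Each repetition adds at least one step to $\mu^+$. By Theorem \ref{thmscaling}, the construction stops. \qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Assume (ii), and consider a rank two contraction $Y\to Z$. If its sides end with Mori fibrations, both have total weight $\ell(Y)$. Otherwise we can complete them by Theorem \ref{thmscaling}, and we find that their weights are $\ell(Y)-\ell(Y'^{\pm})$. These agree by Lemma \ref{lemsides} (iii). So (i) holds.

Now assume (i).

\begin{step2}
We show that regular classes are dense in the ample cone, and that $w(X,H)$ is independent of the regular class $H$.

Take ample classes $H_0$ and $H_1$ whose coordinates in a rational basis are jointly algebraically independent over $\mathbb{Q}$. Put $G=H_1-H_0$ and $H_s=H_0+sG$ for $0\leq s\leq1$. If independent rational curve classes $\gamma$ and $\gamma'$ both vanished on $H_s$, we would have
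$$(H_0\cdot\gamma)(H_1\cdot\gamma')=(H_0\cdot\gamma')(H_1\cdot\gamma),$$
contrary to our choice. A rational curve class vanishing on $H_s$ and $G$ vanishes on $H_0$, and hence is zero.

So Proposition \ref{propcross} applies to each $H_s$, with the trivial link. Every $s$ has a punctured neighborhood on which the classes are regular and the total weight is constant. By compactness and connectedness of $[0,1]$, this constant does not depend on $s$.

The classes $H_0$ and $H_1$ can be chosen close to any two ample classes. This proves density, and Remark \ref{remopen} then proves independence. We denote the common value by $\ell(X)$. It is zero if $D$ is nef.
\end{step2}

\begin{step2}
We show that every complete MMP of $X$ has total weight $\ell(X)$.

Let $f\colon X\to V$ be any step and let $A$ be ample on $V$. For small $\delta>0$, the class $f^*A-\delta D$ is ample and guides $f$. By Remark \ref{remopen} and density, there is a regular class $H$ whose MMP begins with $f$.

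If $f$ is a Mori fibration, then $\ell(X)=w(f)$. Otherwise let $X_1$ be the next model, and take $t$ slightly larger than the number $t_1$ of Definition \ref{defregular}. Then $H+tD$ is regular on $X_1$ and guides the remaining steps. Therefore
$$\ell(X)=w(f)+\ell(X_1).$$
The assertion follows by induction on the number of steps.
\end{step2}

\begin{step2}
Finally, let $X\to W\leftarrow X'$ be a crepant link with $\rho(X/W)=1$. Let $H$ be the pullback of an ample class on $W$ whose coordinates are linearly independent over $\mathbb{Q}$, and let $G$ be ample on $X$. Then $\Lambda(H)=N_1(X/W)_{\mathbb{Q}}$. Proposition \ref{propcross} gives $\ell(X)=\ell(X')$. \qedhere
\end{step2}
\end{proof}

\section{Proof of other results}\label{secother}

\begin{proof}[Proof of Corollary \ref{cor}]
Every pair in $\mathcal{S}$ has a complete MMP by Theorem \ref{thmscaling}, so $\ell\geq0$. By Theorem \ref{thmmain}, a birational step lowers $\ell$ by at least $1$, and a crepant link does not change it.
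\end{proof}

\begin{proof}[Proof of Theorem \ref{thmexample}]
We construct a toric example over a base and then take a double cover.
\setcounter{step}{0}

\begin{step}
In $\mathbb{P}^4$, let $P_1$ be a coordinate line and let $P_2,P_3,P_4$ be the coordinate points outside it. Let $T$ be the blow-up of these four subspaces, with exceptional divisors $E_i$, and let $h$ be the pullback of the hyperplane class.

Let $J_{ij}\subset T$ be the strict transform of the span of $P_i$ and $P_j$. The six subvarieties $J_{ij}$ are pairwise disjoint. Let $C_{ij}$ be the strict transform of a line joining $P_i$ and $P_j$. Then:
\begin{itemize}
\item $J_{1j}$ is a $\mathbb{P}^1$-bundle over $P_1$ with fibers $C_{1j}$, and its normal bundle restricts to $\mathcal{O}(-1)^{\oplus2}$ on each fiber;
\item for $i,j\geq2$, the curve $J_{ij}=C_{ij}$ has normal bundle $\mathcal{O}(-1)^{\oplus3}$.
\end{itemize}
Since $K_T=-5h+2E_1+3(E_2+E_3+E_4)$, we have $K_T\cdot C_{1j}=0$, and $K_T\cdot C_{ij}=1$ for $i,j\geq2$.

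The divisor $A=2h-\sum E_i$ is generated by the products of two coordinates belonging to different $P_i$. It is ample on each $E_i$. These products determine any point of $\mathbb{P}^4$ outside the six spans. Hence $A$ defines a birational contraction $T\to Z$ whose nontrivial fibers are the curves $C_{ij}$.

For a class $M=dh-\sum m_iE_i$, put $x_i=d/2-m_i$. Then $M\cdot C_{ij}=x_i+x_j$. In particular
\begin{equation}\label{eqrel}
C_{12}+C_{34}\equiv C_{13}+C_{24}.
\end{equation}
If $x\in\mathbb{Q}^4$ and no $x_i+x_j$ is zero, let $T(x)$ be the ample model of $M$ over $Z$. It is a smooth projective toric variety. It is obtained by performing the standard modification along each $J_{ij}$ with $x_i+x_j<0$. For $J_{1j}$ this is a family of Atiyah flops. For $i,j\geq2$ it replaces $C_{ij}$ by a plane with normal bundle $\mathcal{O}(-1)^{\oplus2}$.
\end{step}

\begin{step}
Consider $T_s=T(-4,s,3,1)$ for $s=-2,0,5$. The modified subvarieties are as follows.
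$$
\begin{array}{c|l}
s=5 & J_{13},\ J_{14}\\
s=0 & J_{13},\ J_{14},\ J_{12}\\
s=-2 & J_{13},\ J_{14},\ J_{12},\ J_{24}
\end{array}
$$
Put $Y_0=T_5$. Let $X_0$ and $X'_0$ be the blow-ups of $T_{-2}$ and $T_0$ along the surface which replaces $J_{12}$. The two sides of an Atiyah flop have the same blow-up, so $X'_0$ is also the blow-up of $Y_0$ along $J_{12}$. We get
$$X_0\dashrightarrow X'_0\longrightarrow Y_0.$$

The first map replaces a plane by $C_{24}$, and it is a $K_{X_0}$-flip. To obtain its contraction, pull back to $X_0$ the class $(-4,-1,3,1)$ on $T_{-2}$, and subtract a small multiple of the exceptional divisor. The result is nef over $Z$ and vanishes only on the curves of that plane. Finally, $K_{Y_0}$ is nef over $Z$, since $Y_0$ is obtained from $T$ by flops.
\end{step}

\begin{step}
Regard $A$ as an ample divisor on $Z$. For $m\gg0$, take the double cover of $Z$ branched along a general member of $|2mA|$. Let $X$, $X'$ and $Y$ be the base changes of $X_0$, $X'_0$ and $Y_0$. They are smooth by Bertini's theorem. The divisor $K_Y$ is the pullback of $K_{Y_0}+mA$, so it is nef and big.

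The flipping plane has two disjoint preimages. The base change of its contraction has $-K_X$ relatively ample, and its relative canonical model is $X'$. So $X\dashrightarrow X'$ consists of one or two flips, according to whether the lines of the two planes are numerically equivalent or not.

The branch divisor meets the image of $J_{12}$ transversally and in at least one point. Thus $X'\to Y$ is the blow-up of a smooth irreducible surface, and it is a $K_{X'}$-negative extremal contraction. Hence $\phi\colon X\dashrightarrow Y$ is a $K_X$-MMP to a smooth minimal model, and $X$ is of general type.
\end{step}

\begin{step}
Suppose that $\phi$ is the outcome of an MMP with scaling of an ample $\mathbb{R}$-divisor $H$. Then $K_Y+\lambda\phi_*H$ is nef, where $\lambda>0$ is the scaling number of the last step. The curves on $Y$ lying over the curves $C_{12}$ are $K_Y$-trivial, so $\phi_*H$ is nonnegative on all of them.

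Let $H_0$ be the pushforward of $H$ to $X_0$. It is ample, because its pullback is the sum of $H$ and its conjugate under the covering involution. Let $M$ be the birational transform of $H_0$ on $T$. Since $Y_0$ and $T$ agree near $J_{12}$, we have $M\cdot C_{12}\geq0$.

The varieties $X_0$ and $T$ agree near $C_{34}$, so $M\cdot C_{34}>0$. The standard modifications along $J_{13}$ and $J_{24}$ reverse the signs of the intersection numbers, so $M\cdot C_{13}<0$ and $M\cdot C_{24}<0$. These four inequalities contradict (\ref{eqrel}). \qedhere
\end{step}
\end{proof}

\end{document}
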